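# Delayed feedback control of noise-induced motion at the Hopf threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear theory is given for the noisy Van der Pol oscillator with long delayed feedback, valid up to and at the Hopf threshold. For weak noise $D$, the stationary motion is proved to converge to a stochastic Ginzburg–Landau field on a ring. At threshold, feedback of strength $K$ with any sufficiently long delay, resonant or not, raises the correlation time from order $1/D$ to at least order $K/D^2$. For delays of order $D^{-2/3}$, asymptotically exact laws for the correlation time and the entrained period follow. For weak feedback the limiting amplitude distribution is found exactly, and it is not Gaussian.

---

Many systems oscillate only because they are noisy, and one would like to tune the period and regularity of this motion from outside. Janson, Balanov and Schöll [1] found that Pyragas feedback [2] does both. For a Van der Pol oscillator below the Hopf bifurcation, they traced the effect to the least stable eigenmode of the fixed point. The basic period then follows $T_1\approx\tau/n$, and coherence peaks when the delay $\tau$ is a multiple of the natural period.

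Later work made this picture quantitative by linear, mean-field and other Gaussian approximations [3–6]. Reduction to a single mode [6] is rigorous when the delay is fixed [7]. A recent study of a laser with delayed feedback treats the threshold region numerically [8]. For long delays, deterministic systems behave like extended media and obey Ginzburg–Landau equations [9,10]. Stochastic equations of this type have been justified for Swift–Hohenberg models [11].

The most coherent motion is expected near threshold and at long delay. There, many eigenmodes are almost neutral and the nonlinearity couples them, so neither a Gaussian nor a single-mode description is controlled. To our knowledge, no theory of the stationary noisy motion covers this regime. This Letter supplies one, with proofs.

The oscillator of Ref. [1] is

$$\dot x=y,\qquad \dot y=(\nu-x^2)y-\omega_0^2x+K(y_\tau-y)+D\xi(t),\tag{1}$$

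where $y_\tau=y(t-\tau)$ and $\xi$ is Gaussian white noise of unit intensity. We take $\nu=-\gamma\le0$ and rescale so that $\omega_0=1$. As in Ref. [1], $\Psi$ is the normalized stationary autocorrelation function of $y$, $t_{cor}=\int_0^\infty|\Psi|\,dt$, and $T_1$ is the period of the highest spectral peak.

The small parameter, the amplitude scale and two time scales are

$$\varepsilon=\Big(\frac DK\Big)^{2/3},\qquad \alpha=\varepsilon\sqrt{\frac K2},\qquad \ell=\frac2{K\varepsilon},\qquad t_*=\frac{2+K\tau}{\alpha^2}.\tag{2}$$

The damping and the delay enter through

$$a=\gamma/\alpha^2,\qquad L=(\tau+2/K)/\ell,\qquad \varphi=\tau \bmod 2\pi .\tag{3}$$

Note that $t_*=2L\ell/\varepsilon^2=4KL/D^2$. We compare Eq. (1) with the stationary solution of

$$\partial_sU=(1-i\beta)\partial_\theta^2U-aU-|U|^2U+\zeta,\qquad U(\theta+L,s)=e^{-i\varphi}U(\theta,s).\tag{4}$$

Here $\zeta=\sum_k\zeta_k(s)e^{ik\theta}$, summed over $kL+\varphi\in2\pi\mathbb Z$. The $\zeta_k$ are independent circular white noises with $\langle\zeta_k(s)\bar\zeta_k(s')\rangle=(2/L)\delta(s-s')$. Put

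$$\psi(\theta,s)=\langle U(\theta,s)\bar U(0,0)\rangle/\langle|U|^2\rangle .$$

Time winds around the ring as a helix. For a field $H$ we write $[H]_j=e^{ijt}H(t/\ell,t/t_*)+\mathrm{c.c.}$ and $[H]=[H]_1$. Norms are $\|\cdot\|_m=\langle|\cdot|^m\rangle^{1/m}$.

Fix any positive $a_1,K_1,L_0$, and let

$$0\le a\le a_1,\qquad 0<K\le K_1,\qquad 0\le\beta\le K_1/2,\qquad L\ge L_0 .$$

Positive constants $c,C$ and all limits are uniform over this range and over $\varphi$. The symbol $o(1)$ refers to $\varepsilon\to0$ and $\beta-K/2\to0$. One may always take $\beta=K/2$, and for weak feedback also $\beta=0$.

Our first result is that Eqs. (1) and (4) can be realized on one probability space so that

$$\|x-\alpha[U]\|_4+\|y-\alpha[iU]\|_2=o(\alpha).\tag{5}$$

The correlation function converges uniformly over all lags,

$$\sup_t\big|\Psi(t)-\mathrm{Re}\{e^{it}\psi(t/\ell,t/t_*)\}\big|=o(1),\tag{6}$$

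and for small $\varepsilon$,

$$t_{cor}\ge cK/D^2 .\tag{7}$$

Without feedback, $t_{cor}$ is of order $1/D$ at threshold [12]. Thus every delay with $L\ge L_0$ changes the noise exponent. This includes delays halfway between resonances, which reduce coherence at the parameters of Ref. [1].

Our second result holds if, in addition, $K\ge\varepsilon$ and $L\le L_1$ for some fixed $L_1$, on which the constants may now depend. Then

$$t_{cor}=\frac K{D^2}\big[F(a,L,\varphi,\beta)+o(1)\big],\qquad F=\frac8\pi\int_0^\infty\!ds\int_0^L\!d\theta\,|\psi|,\tag{8}$$

with $c\le F\le C$, also at $a=0$. The basic period is entrained according to

$$\frac{2\pi}{T_1}=\frac{2\pi n+2/K}{\tau+2/K}+O\Big(\frac{D^2}K\Big),\tag{9}$$

where the integer $n$ places the right side within $C/\ell$ of the natural frequency. The shift $2/K$ is the drift familiar from long-delay theory [9]. Equation (9) says that noise and nonlinearity move the peak off this comb by at most $O(D^2/K)$.

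As a check, drop the cubic term and keep only the mode $k=0$ at $\varphi=0$. Then $\psi=e^{-as}$, and Eq. (8) returns the known estimate $t_{cor}=(4/\pi\gamma)(1+K\tau/2)$ [3,4].

The proofs rest on a monotonicity property of Eq. (1). In the Liénard variable $p=y+\gamma x+x^3/3+K(x-x_\tau)$ the system reads

$$\dot x=p-\gamma x-x^3/3+K(x_\tau-x),\qquad \dot p=-x+D\xi .\tag{10}$$

Let $(\hat x,\hat p)$ obey the same equations with the same noise, but with an extra term $r$ in the first one. Put $u=x-\hat x$, $v=p-\hat p$ and

$$g=\gamma+(x^2+x\hat x+\hat x^2)/3\ \ge\ \max(\gamma,\,x^2/4,\,u^2/12).$$

Then $\dot u=v-gu-K(u-u_\tau)-r$ and $\dot v=-u$, so that

$$\mathcal E=\frac{u^2+v^2}2+\frac K2\int_{t-\tau}^tu^2,\qquad \dot{\mathcal E}=-gu^2-\frac K2(u-u_\tau)^2-ru .\tag{11}$$

If the two solutions are jointly stationary with finite moments, averaging and Hölder's inequality give

$$\|u\|_4^3\le12\|r\|_{4/3},\qquad \gamma\|u\|_2\le\|r\|_2 .\tag{12}$$

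The first bound needs no linear damping, and neither bound depends on $\tau$.

To construct the stationary state, define

$$W=2+\frac{x^2+p^2}2-x\tanh p+\frac K2\int_{-\tau}^0\Big(2+\frac\sigma\tau\Big)x^2(t+\sigma)\,d\sigma,$$

$$Q=x^4+|p|+\frac K\tau\int_{t-\tau}^tx^2 .$$

By Itô's formula, the drift of $W$ is at most

$$-\frac{x^4}3-p\tanh p-\frac K{2\tau}\int_{t-\tau}^t x^2+K|x-x_\tau|-\frac K2(x-x_\tau)^2+C(1+|x|^3).$$

Hence

$$dW\le(C-Q/4)\,dt+d\mathcal M,\tag{13}$$

where the martingale $\mathcal M$ has quadratic variation at most $CW\,dt$.

The drift of $W^{m+1}$ is therefore at most $(m+1)W^m(C_m-Q/4)$. Since $W\le C(1+Q^2+\tau Q)$, we have $Q\ge8C_m$ once $W\ge C_m'(1+\tau)$. This bounds the time-averaged moments of $W$, which control $x$ and $\dot x$ over a delay interval. The Krylov–Bogoliubov argument [13] then gives a stationary solution, and every stationary solution satisfies

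$$\langle Q\rangle\le C,\qquad \|W\|_m\le C_m(1+\tau).\tag{14}$$

Two stationary solutions, taken conditionally independent given $\xi$, coincide by Eq. (12) with $r=0$. So the stationary solution is unique and is a function of the noise.

Itô's formula for $\mathcal E$, with $(x,p)$ in place of $(u,v)$, also gives

$$2\gamma\langle x^2\rangle+K\langle(x-x_\tau)^2\rangle\le D^2,$$

with or without the cubic term. This explains the success of the linear theory in Ref. [1]. If $\hat x$ is the linear solution, then $r=\hat x^3/3$, and Eq. (12) bounds the relative root-mean-square error by $\sqrt{15}D^2/6\gamma^2$. At $D=0.003$ and $\gamma=0.01$ this is below 6% for every $K$ and $\tau$. Near threshold the bound is useless, and Eq. (4) takes over.

We next collect some properties of $U$. Let $\mu=\partial_s+1-(1-i\beta)\partial_\theta^2$, with symbol $\mu(k,\Omega)=i\Omega+1+(1-i\beta)k^2$. Let $Y$ be the stationary Gaussian solution of $\mu Y=\zeta$. Its variance is $L^{-1}\sum_k(1+k^2)^{-1}\le C$, and it is mean-square continuous, uniformly in the parameters. The remainder $V=U-Y$ solves

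$$\mu V=N,\qquad N=(1-a)U-|U|^2U .\tag{15}$$

The cubic term is monotone:

$$\mathrm{Re}\{(|z|^2z-|z'|^2z')(\bar z-\bar z')\}\ge|z-z'|^4/4 .$$

Equation (15) is therefore well posed for square-integrable initial data [14]. The squared $L^2(0,L)$ distance $d$ between two solutions obeys $\partial_sd\le-d^2/2L$, so initial data are forgotten uniformly. Starting at $s\to-\infty$ yields a unique stationary $U$. It is a causal function of $\zeta$ that commutes with shifts and phase rotations.

The energy inequality on the ring shows that $\langle|V|^4\rangle$ is finite. Now multiply Eq. (15) by $\rho\bar V$, with $\rho=(1+\theta^2+s^2)^{-2}$, and integrate the real part over the plane. Since $|\nabla\rho|\le C\rho$, Young's inequality gives

$$\int\rho|U|^4\le C\int\rho\,(1+|Y|^4).$$

Thus $\|U\|_4\le C$, and the left side has bounded moments of all orders.

Let primes denote fields shifted in $(\theta,s)$. Subtract the two copies of Eq. (15), multiply by $\bar V-\bar V'$ and average. Monotonicity gives $\|U-U'\|_4^4\le C\|Y-Y'\|_4$. So $U$ is continuous in $\|\cdot\|_4$, uniformly in the parameters.

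A subscript $\Lambda$ will denote convolution with a Schwartz approximate identity whose Fourier transform is supported in $k^2+\Omega^2\le\Lambda^2$. By the preceding bounds, $U_\Lambda$ has bounded moments of all orders at fixed $\Lambda$. As $\Lambda\to\infty$, we have $U_\Lambda\to U$ and $V_\Lambda\to V$ in $\|\cdot\|_4$, and $N_\Lambda\to N$ in $\|\cdot\|_{4/3}$, all uniformly.

The field is also rarely small. Duhamel's formula over a time $h\le1$ writes $U$ as a sum of three terms:

- a function of the earlier state;
- an independent circular Gaussian of variance $L^{-1}\sum_k(1-e^{-2h(1+k^2)})/(1+k^2)\ge c\sqrt h$;
- a term due to $N$, whose mean modulus is at most $Ch$ because the complex heat kernel has $L^1$ norm $(1+\beta^2)^{1/4}$.

Hence $\mathbb P(|\mathrm{Re}\,U|<\eta)\le Ch/\eta+C\eta h^{-1/4}$. Taking $h=\eta^{8/5}$,

$$\mathbb P(|\mathrm{Re}\,U|<\eta)\le C\eta^{3/5}.\tag{16}$$

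In particular $\|U\|_2\ge c$, and the functions $\psi$ are equicontinuous.

We now prove Eq. (5), beginning with its Gaussian part. Throughout, $\varepsilon\to0$ is taken at fixed large $\Lambda$, and $\Lambda\to\infty$ last. Let $(Z,P)$ be the stationary solution of Eq. (10) with the cubic term removed and $\gamma$ replaced by $\alpha^2$. It is obtained from $\xi$ by the filter $D/(i\omega A)$, where

$$A(\omega)=\alpha^2+iq+K(1-e^{-i\omega\tau}),\qquad q=\omega-1/\omega .$$

Write a positive frequency as $\omega=1+\kappa/\ell=1+k/\ell+\Omega/t_*$, with $k$ the allowed wave number nearest to $\kappa$. Then $|\Omega|\le2\pi/\varepsilon^2$. By Eq. (3), $\omega\tau\equiv\varepsilon^2\Omega/2-\varepsilon\kappa$ modulo $2\pi$. Expanding $q$ and $e^{i\varepsilon\kappa}$ for $|\kappa|\le2\Lambda$ gives

$$\frac A{\alpha^2}=1+\Big(1-\frac{iK}2\Big)\kappa^2+\frac{2e^{i\varepsilon\kappa}}{\varepsilon^2}\big(1-e^{-i\varepsilon^2\Omega/2}\big)+O(\varepsilon\Lambda^3).\tag{17}$$

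On the set $\mathcal B$ of frequencies with $|k|\le\Lambda$ and $|\Omega|\le\Lambda^3$, this equals $\mu(k,\Omega)+o(1)$.

We build $\xi$ from $\zeta$. On $\mathcal B$, let the spectral increments of $\xi$ be $i\alpha^3/D$ times those of $\zeta_k$ at frequency $\Omega$. On $-\mathcal B$ take their conjugates, and at all other frequencies use independent white noise. The identity $2\alpha^6t_*=LD^2$ ensures that $\xi$ has unit intensity.

The law of $\zeta$ is invariant under a shift by $(t/\ell,t/t_*)$ combined with multiplication by $e^{it}$. Consequently $x$, $Z$ and all the bracketed processes used below are jointly stationary.

By Eq. (17), the parts of $Z$ and $\alpha[Y]$ carried by $\pm\mathcal B$ differ by $o(\alpha)$. The rest of $Y$ has variance at most $C/\Lambda$. The rest of $Z$ has variance $(D^2/\pi)\int|\omega A|^{-2}d\omega$, taken over three regions of positive frequencies.

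If $|k|\le\Lambda$ and $|\Omega|>\Lambda^3$, Eq. (17) gives $|A|\ge\alpha^2|\Omega|/2$. There are at most $CL\Lambda$ such $k$, so this region contributes at most $C\alpha^2/\Lambda^2$.

If $\omega<1/2$, then $|A|\ge\sqrt{K^2+q^2}-K\ge c|q|$, and so $|\omega A|\ge c$. The contribution is $O(D^2)=o(\alpha^2)$.

In the remaining region, $\omega\ge1/2$ and $|\omega-1|\ge\Lambda/2\ell$. Put $Re^{i\vartheta}=K+\alpha^2+iq$ and $\Theta=\omega\tau+\vartheta$, so that

$$|A|^2=(R-K)^2+4RK\sin^2(\Theta/2).$$

This expression increases with $R$, and at fixed $R$ its reciprocal integrates over one period of $\Theta$ to $2\pi/(R^2-K^2)$. On a frequency interval of length $2\pi/\tau$, we have $d\Theta/d\omega\ge\tau$, and $\Theta$ covers at most two periods. Since $R^2-K^2\ge q^2\ge(\omega-1)^2$, such an interval gives

$$\int|A|^{-2}d\omega\le\frac{4\pi}{\tau\min(\omega-1)^2}.$$

As $\tau\ge c\ell$, the sum over intervals is at most $C\ell/\Lambda$. With $D^2\ell=4\alpha^2$, this region contributes at most $C\alpha^2/\Lambda$.

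The variables involved are Gaussian, so these variance bounds yield

$$\|Z-\alpha[Y]\|_4\le\alpha\,[C\Lambda^{-1/2}+o(1)].\tag{18}$$

To include the nonlinearity, set

$$w=\alpha[V_\Lambda]+\alpha^3[i(U_\Lambda)^3/8]_3,\qquad \hat x=Z+w,\qquad \hat p=P-\partial_t^{-1}w .$$

The antiderivative is stationary because the spectrum of $w$ avoids zero. By Eq. (18), $\|\hat x/\alpha-[U]\|_4\to0$. The pair $(\hat x,\hat p)$ solves Eq. (10) with residual

$$r=Aw+(\gamma-\alpha^2)\hat x+\hat x^3/3,$$

where $A$ acts as a filter.

The third harmonic in $w$ has frequencies $\omega=3+k/\ell+\Omega/t_*$, with $kL+3\varphi\in2\pi\mathbb Z$ and $|k|,|\Omega|\le3\Lambda$. There $e^{-i\omega\tau}=1+o(1)$, so $A=8i/3+o(1)$. Together with Eqs. (15) and (17), this gives in mean square

$$Aw/\alpha^3=[N_\Lambda]-[(U_\Lambda)^3]_3/3+o(1).$$

The other two terms of $r/\alpha^3$ approach, in $\|\cdot\|_{4/3}$,

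$$(a-1)[U]+[U]^3/3=-[N]+[U^3]_3/3 .$$

The two expressions cancel as $\Lambda\to\infty$, so $\|r\|_{4/3}/\alpha^3\to0$. Equation (12) now proves the part of Eq. (5) that concerns $x$.

For the velocity, averaging $d(xy)$ gives

$$\|y\|_2^2-\|x\|_2^2=-K\langle(x-x_\tau)y_\tau\rangle\le\sqrt K\,D\,\|y\|_2,$$

where $\sqrt K D=o(\alpha)$. The smooth process $x_1=\alpha[U_\Lambda]$ satisfies $\dot x_1=\alpha[iU_\Lambda]+o(\alpha)$ and $\ddot x_1=-x_1+o(\alpha)$ in mean square. Stationarity gives $\langle y\dot x_1\rangle=-\langle x\ddot x_1\rangle$, and therefore

$$\|y-\dot x_1\|_2^2=\|y\|_2^2-\|x\|_2^2+\|x-x_1\|_2^2+o(\alpha^2).$$

This completes Eq. (5). Equation (6) follows by the Cauchy–Schwarz inequality, because $\|U\|_2\ge c$ and phase symmetry removes the averages $\langle UU\rangle$.

To obtain Eq. (7), choose $\theta_0<L_0$ and $s_0$ so that $|\psi-1|\le1/4$ on $[0,\theta_0]\times[0,s_0]$. Consider the disjoint windows $0\le t-jL\ell\le\theta_0\ell$ with $0\le j\le s_0/\varepsilon^2$. On window $j$, Eq. (6) gives $|\Psi|\ge|\cos(t-j\varphi)|-1/4-o(1)$. Each window contains many periods, and their total length is at least $c\ell/\varepsilon^2=2cK/D^2$. This proves Eq. (7), and the same lower bound for $\int\Psi^2dt$.

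Equations (8) and (9) involve an integral over all lags, so they require the tail estimate

$$\int_{st_*}^\infty|\Psi|\,dt\le Ct_*s^{-2},\qquad s\ge1 .\tag{19}$$

At threshold this decay must come from the damping that the noise-induced amplitude itself provides. From now on $L\le L_1$ and $K\ge\varepsilon$, so that

$$t_*\ge c\varepsilon^{-3},\qquad \tau\le\varepsilon^2t_*/2,\qquad \tau\le C\varepsilon^{-2},\qquad \alpha\ge c\varepsilon^{3/2},\qquad \alpha^4t_*=K\varepsilon L .$$

Call a solution *tame* on an interval $J$ of length $Mt_*$ if $\int_JQ\le bt_*$. The numbers $M\le b$ are fixed below. Until then the constants do not depend on them, although the required smallness of $\varepsilon$ does.

Take two tame solutions with the same noise on $J$, so that $r=0$ and $G=\int_Jg\le Cbt_*$. Let $\mathcal E_0\ge\mathcal E_1$ be the values of $\mathcal E$ at the ends of a subinterval $I$. Integrate the identity

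$$\frac{d(uv)}{dt}=v^2-u^2-guv-Kv(u-u_\tau).$$

By Eq. (11), $\int_Ig|uv|\le\sqrt{2G}\,\mathcal E_0$ and $K\int_I(u-u_\tau)^2\le2\mathcal E_0$. Hence

$$\int_Iv^2\le2\int_Iu^2+C(1+\sqrt G)\,\mathcal E_0 .\tag{20}$$

Let $|I|=ht_*$ with $h\ge\varepsilon^{1/4}$. Integrating $\mathcal E\ge\mathcal E_1$ over $I$, with its first $\tau$ time units removed, gives

$$\frac{ht_*}2\,\mathcal E_1\le(2+K\tau)\int_Iu^2+C\sqrt{bt_*}\,\mathcal E_0 .$$

For small $\varepsilon$ this implies

$$\mathcal E_1\le\frac{2\alpha^2}h\int_Iu^2+\varepsilon\mathcal E_0 .\tag{21}$$

The first consequence is that large differences disappear quickly. Put $X=\mathcal E/\alpha^4t_*$. Since $\int_Iu^4\le12\mathcal E_0$, Eq. (21) gives $X_1\le7\sqrt{X_0/h}+\varepsilon X_0$. Any upper bound $B$ on $X$ is therefore halved within the time $t_*\max(10^3/B,\varepsilon^{1/4})$.

At some instant in the first $t_*$ time units of $J$, both solutions have $Q\le2b$. At that instant $X\le Cb^2\tau/\alpha^4t_*\le\varepsilon^{-5}$. Given $\lambda\in(0,1]$, take $M=3+10^3/\lambda$. Summing the halving times shows that $X\le\lambda$ throughout the final subinterval of $J$ of length $t_*$.

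The second consequence is that differences of any size contract when $x$ is rarely small. Let $|I|=t_*$, and cut $I$ into pieces of length between $\tau/2$ and $\tau$. On each piece $\int u^2\le2\mathcal E_0/K$. With $E=(u^2+v^2)/2$, this and Eq. (20) give $\int_IE\le C\mathcal E_0/\alpha^2$.

From $\dot E=-gu^2-Ku(u-u_\tau)$ we then get $\int_I|\dot E|\le C\mathcal E_0/\varepsilon$. The maxima of $E$ on the pieces sum to at most $(2/\tau)\int_IE+\int_I|\dot E|\le C\mathcal E_0/\varepsilon$. Thus

$$\int_Iu^4\le\frac{C\mathcal E_0^2}{K\varepsilon}\le\frac{C\mathcal E_0^2}{\alpha^4t_*}.$$

Suppose that $|x|<\eta\alpha$ on at most a fraction $\eta'$ of $I$. On that set, use the last bound with the Cauchy–Schwarz inequality. Elsewhere, use $g\ge\eta^2\alpha^2/4$. Equation (21) becomes

$$\mathcal E_1\le8\eta^{-2}(\mathcal E_0-\mathcal E_1)+(C\sqrt{\eta'}+\varepsilon)\mathcal E_0 .$$

Fix $\eta'$ so that the last bracket is at most $1/2$. Then $\mathcal E_1\le\varrho\,\mathcal E_0$, where $\varrho<1$ depends only on $\eta$.

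It remains to show that such intervals occur often. By Eqs. (5) and (16), we can fix $\eta$ so that $\mathbb P(|x|<2\eta\alpha)\le\eta'/16$ for small $\varepsilon$. Choose $\lambda$ with $12\lambda/\eta^4\le\eta'/2$, which fixes $M$.

Let $x$ and $\hat x$ be stationary solutions with independent histories at time zero and the same noise afterwards. Put $J_j=[jMt_*,(j+1)Mt_*]$. On each $J_j$ start a further stationary solution $x^{(j)}$ from a fresh independent history, driven by the same noise.

Let $\mathcal A_j$ be the event that $x^{(j)}$ is tame on $J_j$, and that $|x^{(j)}|<2\eta\alpha$ on at most a fraction $\eta'/2$ of the final subinterval. These events are independent of each other and of $y(0)$. By Eq. (14) and Markov's inequality, each has probability at least $3/4$ if $b$ is a large multiple of $M$. By Hoeffding's inequality, at least half of the first $n$ events occur, except with probability $e^{-n/8}$.

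Equations (13) and (14), with the Burkholder–Davis–Gundy inequality for $\mathcal M$, also give

$$\int_0^{(n+1)Mt_*}(Q+\hat Q)\,dt\le C_0nMt_*,$$

except with probability $C_m(\tau/nt_*)^{m/2}\le C_m(\varepsilon^2/n)^{m/2}$, for every $m\ge2$. Fix $b\ge4C_0M$. Outside the two exceptional events, there are at least $n/4$ indices $j<n$ for which $\mathcal A_j$ occurs and both $x$ and $\hat x$ are tame on $J_j$.

For each such $j$, apply the first consequence to the pair $x,x^{(j)}$. On the final subinterval it gives $\int(x-x^{(j)})^4\le12\lambda\alpha^4t_*$. Hence $|x|<\eta\alpha$ on at most a fraction $\eta'$ of that subinterval. Both consequences then apply to the pair $x,\hat x$, for which we obtain $X(nMt_*)\le\varrho^{n/4}$.

On $J_n$ we have $\int g\le Cnt_*$, and Eq. (20) holds there with this value of $G$. Using $y-\hat y=v-gu-K(u-u_\tau)$ and the Cauchy–Schwarz inequality,

$$\int_{J_n}|y-\hat y|\le\frac C\alpha\sqrt{nt_*\,\mathcal E(nMt_*)}\le C\sqrt n\,\alpha t_*\varrho^{n/8}.$$

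For $t>0$, $\hat y(t)$ is independent of $y(0)$, so $\|y\|_2^2\Psi(t)=\langle y(0)\,(y-\hat y)(t)\rangle$. On the first exceptional event we use its independence of $y(0)$. On the second we use Hölder's inequality with $m=24$, together with $\|y\|_4\le C\tau^{3/2}\le C\varepsilon^{-3}$ from Eq. (14) and $\|y\|_2\ge c\alpha$. The result is

$$\int_{J_n}|\Psi|\,dt\le Ct_*\Big[\sqrt n\,\varrho^{n/8}+e^{-n/16}+\varepsilon^{-9/2}(\varepsilon^2/n)^3\Big]\le\frac{Ct_*}{n^3},$$

which proves Eq. (19).

Equation (8) now follows by averaging. The three time scales satisfy $1\ll\ell$ and $L\ell\ll t_*$, and $|\psi|$ is equicontinuous and $L$-periodic in $\theta$. For fixed $s_1$, Eq. (6) therefore gives

$$\frac1{t_*}\int_0^{s_1t_*}|\Psi|\,dt=\frac2{\pi L}\int_0^{s_1}\!ds\int_0^L\!d\theta\,|\psi|+o(1).$$

Any admissible $(a,L,\varphi,\beta)$ is approached by oscillators with $\tau=\varphi+2\pi j$, $K=\max(2\beta,j^{-1/4})$ and $\varepsilon=L/(1+K\tau/2)$, as $j\to\infty$. So $\psi$ inherits the tail bound (19), and $F\le C$. Letting $s_1\to\infty$ and using $t_*/L=4K/D^2$ proves Eq. (8). The bound $F\ge c$ follows from the equicontinuity of $\psi$ and $\psi(0,0)=1$.

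For the spectrum $S(\omega)=\int\Psi e^{-i\omega t}dt$, expand $\psi=\sum_k\psi_k(s)e^{ik\theta}$. We have $|\psi_k(s)|\le\psi_k(0)$, and equicontinuity makes $\sum_{|k|>\Lambda}\psi_k(0)$ uniformly small. By Eqs. (6) and (19), for $\omega\ge0$,

$$\frac{S(\omega)}{t_*}\simeq\frac12\sum_{|k|\le\Lambda}\int_{-s_1}^{s_1}\psi_k(s)\,e^{-it_*(\omega-\omega_k)s}ds,\qquad \omega_k=1+\frac k\ell .$$

The error is uniformly as small as desired when $s_1$, then $\Lambda$, then $1/\varepsilon$ are large. By the Riemann–Lebesgue lemma, which is uniform for equicontinuous families, each term is small once $t_*|\omega-\omega_k|$ is large.

On the other hand, Parseval's identity gives $\max S\ge\int\Psi^2dt\ge ct_*$. The highest peak must therefore lie within $C/t_*$ of some $\omega_k$ with $|k|\le C$. Substituting $kL=2\pi n-\tau$ gives Eq. (9).

To summarize, long delayed feedback turns the oscillator near threshold into a ring of interacting modes. The ring has length $L$, and the phase of the delay acts on it as a magnetic flux. The ring fixes the positions of the spectral lines, while noise and nonlinearity determine their weights and shapes.

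Next, consider weak feedback, $K\to0$, where we may put $\beta=0$. Equation (4) is then a gradient system with additive white noise. Its stationary law is the Gibbs measure [15] with weight

$$\exp\Big[-\int_0^L\big(|\partial_\theta U|^2+a|U|^2+|U|^4/2\big)\,d\theta\Big].$$

This measure also describes a thin superconducting ring, for which the transfer-operator solution is known [16]. Let $E_{nm}$ and $\chi_{nm}$ be the eigenvalues and normalized eigenfunctions of the planar quartic oscillator

$$\mathcal H=-\tfrac14\nabla^2+a|z|^2+\tfrac12|z|^4,$$

where $m\in\mathbb Z$ is the angular momentum. The Feynman–Kac formula gives the density of the complex amplitude as

$$\mathcal P(z)=\frac1{\mathcal Z}\sum_{n,m}e^{-LE_{nm}}\cos(m\varphi)\,|\chi_{nm}(z)|^2,\qquad \mathcal Z=\sum_{n,m}e^{-LE_{nm}}\cos(m\varphi).\tag{22}$$

By Eq. (5), $\mathcal P$ is the limiting density of $(x-iy)/2\alpha$, and

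$$\langle x^2\rangle=\Big(\frac{D^4}K\Big)^{1/3}\Big[-\frac1L\frac{\partial\ln\mathcal Z}{\partial a}+o(1)\Big].\tag{23}$$

The modulation with the delay is thus an analogue of flux oscillations in a ring. For large $L$, the $m$th harmonic of $\mathcal Z$ in $\varphi$ is damped by the factor $e^{-L(E_{0m}-E_{00})}$.

The density (22) is at most $\mathcal Z^{-1}\langle z|e^{-L\mathcal H}|z\rangle$. For every $\sigma>0$, the potential is at least $\sigma^2|z|^2-\sigma^4/2$. Comparison with the harmonic heat kernel then shows that $\mathcal P$ decays faster than any Gaussian. No Gaussian closure can therefore reproduce the limiting statistics, even if it has the right scaling exponents.

In conclusion, the eigenmode explanation of delayed feedback control [1] has been extended to a nonlinear theory that remains valid at the Hopf threshold. It yields a correlation time of order $K/D^2$, an entrainment law accurate to $O(D^2/K)$ and, for weak feedback, the exact limiting amplitude distribution. The results are weak-noise limits without a convergence rate, and $F$ is defined through Eq. (4) rather than in closed form. Equations (5)–(7) hold for arbitrarily long delays, whereas Eqs. (8) and (9) are proved for bounded $L$. The FitzHugh–Nagumo system of Ref. [1] lacks the monotonicity (11) and is not covered.

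---

[1] N. B. Janson, A. G. Balanov and E. Schöll, Phys. Rev. Lett. **93**, 010601 (2004); arXiv:cond-mat/0309226.

[2] K. Pyragas, Phys. Lett. A **170**, 421 (1992).

[3] E. Schöll, A. G. Balanov, N. B. Janson and A. Neiman, Stoch. Dyn. **5**, 281 (2005).

[4] J. Pomplun, A. Amann and E. Schöll, Europhys. Lett. **71**, 366 (2005).

[5] A. Pototsky and N. Janson, Phys. Rev. E **76**, 056208 (2007).

[6] P. M. Geffert, A. Zakharova, A. Vüllings, W. Just and E. Schöll, Eur. Phys. J. B **87**, 291 (2014); arXiv:1410.1686.

[7] N. Lingala and N. Sri Namachchivaya, arXiv:1311.4532 and arXiv:1403.3029.

[8] M. Cuenca-Laràs, M. Li, C. Navarrete-Benlloch and G. J. de Valcárcel, arXiv:2608.28506.

[9] G. Giacomelli and A. Politi, Phys. Rev. Lett. **76**, 2686 (1996).

[10] S. Yanchuk, L. Lücken, M. Wolfrum and A. Mielke, Discrete Contin. Dyn. Syst. **35**, 537 (2015).

[11] D. Blömker, M. Hairer and G. A. Pavliotis, Commun. Math. Phys. **258**, 479 (2005); L. A. Bianchi, D. Blömker and G. Schneider, arXiv:1706.02558; A. Logioti and G. Schneider, arXiv:2601.18406.

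[12] R. L. Stratonovich, *Topics in the Theory of Random Noise*, Vol. 2 (Gordon and Breach, 1967); O. V. Ushakov *et al.*, Phys. Rev. Lett. **95**, 123903 (2005).

[13] K. Itô and M. Nisio, J. Math. Kyoto Univ. **4**, 1 (1964); M. Scheutzow, Stochastics **12**, 41 (1984).

[14] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires* (Dunod, 1969).

[15] T. Funaki, Nagoya Math. J. **89**, 129 (1983); G. Da Prato and J. Zabczyk, *Ergodicity for Infinite Dimensional Systems* (Cambridge University Press, 1996).

[16] D. J. Scalapino, M. Sears and R. A. Ferrell, Phys. Rev. B **6**, 3409 (1972); F. von Oppen and E. K. Riedel, Phys. Rev. B **46**, 3203 (1992).
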